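# Filtrations on the equivariant quantum K-theory of flag varieties and a quantum Leray–Hirsch formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leung and Li constructed a multiplicative filtration on $QH^*(G/B)$ from the fibration $G/B\to G/P$. We show that every homogeneous quotient of the tangent bundle of any flag variety $G/Q$ defines a multiplicative filtration on the equivariant quantum K-ring $QK_T(G/Q)$. For a fibration $G/Q\to G/P$, the associated graded ring is $QH_T^*(G/P)\otimes QK(P/Q)$ after localization. This follows from an explicit product formula for structure constants. The proofs are geometric and uniform in the Lie type.

## 1. Introduction

### 1.1. Previous results

Leung and Li [LL] chose a particular chain $B=P_0\subset\dots\subset P_r=P\subset G$ of parabolic subgroups. They proved that it defines a multiplicative $\mathbb Z^{r+1}$-filtration on $QH^*(G/B)$ for the lexicographic order. When $P/B$ is a product of flag varieties of type $A$, they identified the localized graded ring with a tensor product of $QH^*(G/P)$ and quantum rings of projective spaces. The strongest extensions and related results I know are the following.

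- Li [Li] proved a closed formula for the grading. He showed that for every $P$ the ring $QH^*(G/P)$ embeds in the part $Gr_{(r+1)}$ of the graded ring along the last coordinate axis. The embedding is onto exactly when all $P_j/P_{j-1}$, $j\le r$, are projective spaces.
- Huang and Li [HL] extended the filtration and the tensor decomposition to $QH_T^*(G/B)$ in the case $P/B\cong\mathbb P^1$.
- Purbhoo [Pu] gave vanishing criteria in $H^*(G/B)$ indexed by ideals of the root poset. Belkale and Kumar [BK] constructed filtrations of non-equivariant $QH^*(G/P)$ from certain subbundles of the tangent bundle; see also Ressayre [Re2].
- Richmond [Ri] and Ressayre [Re1] factored certain structure constants of ordinary cohomology into a base and a fibre constant. The Peterson–Woodward formula [Wo] expresses the quantum constants of $G/P$ as constants of $G/B$.
- In quantum K-theory, Kato [Ka] constructed a surjection $QK_T(G/B)\to QK_T(G/P)$ that sets the Novikov variables of the fibre to $1$. A comparison formula for Pieri coefficients in type $A$ is given in [FGLX].

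### 1.2. Notation

Let $G$ be a simply connected complex semisimple group, with opposite Borel subgroups $B,B^-$ and $T=B\cap B^-$. Let $\Phi\supset\Phi^+$ be the roots and positive roots, $W$ the Weyl group and $\Lambda$ the coroot lattice. For a parabolic subgroup $P\supseteq B$, let $\Phi_P,W_P,\Lambda_P$ be the same objects for its Levi subgroup, and let $W^P$ be the set of minimal coset representatives. Put $\varepsilon(\beta)=1$ for a negative root $\beta$ and $\varepsilon(\beta)=0$ for a positive one.

Let $X=G/Q$ with $Q\supseteq B$ parabolic, so that $H_2(X,\mathbb Z)=\Lambda/\Lambda_Q$. The Schubert varieties are $X^w=\overline{B^-wQ/Q}$ and $X_w=\overline{BwQ/Q}$, with classes $\mathcal O^w,\mathcal O_w\in K_T(X)$ and $\sigma^w=[X^w]\in H_T^*(X)$. They depend only on $wW_Q$, and we allow any representative as an index.

Let $R$ be the representation ring of $T$ and $I$ its augmentation ideal, with $I^k=R$ for $k\le0$. The Chern character identifies $I^k/I^{k+1}$ with the degree $k$ part $S^k$ of the polynomial ring $S=H_T^*(\mathrm{pt},\mathbb Z)$. In $QK_T(X)=K_T(X)[[q]]$ and $QH^*_T(X)=H_T^*(X)[q]$ write
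$$\mathcal O^u\star\mathcal O^v=\sum K_{u,v}^{w,d}(X)\,q^d\mathcal O^w,\qquad \sigma^u\star\sigma^v=\sum C_{u,v}^{w,d}(X)\,q^d\sigma^w .$$
The non-equivariant constants are denoted $\bar K$ and $\bar C$. All constants are zero when $d$ is not effective.

### 1.3. Results

Let $N=G\times^Q(\mathfrak g/\mathfrak m)$ be a homogeneous quotient bundle of $T_X$. Here $\mathfrak m\supseteq\mathfrak q$ is any $Q$-submodule of $\mathfrak g$, not necessarily a subalgebra. Put
$$U_N=\{\beta\in\Phi^+:\mathfrak g_{-\beta}\not\subset\mathfrak m\},\qquad \ell_N(w)=\sum_{\beta\in U_N}\varepsilon(w\beta),\qquad N\cdot d=\int_dc_1(N)=\sum_{\beta\in U_N}\langle\beta,d\rangle .$$
For $Q=B$, the sets $U_N$ are exactly the upper sets of the root poset. Define a decreasing filtration
$$\mathrm{Fil}_N^k=\prod_{w,d}I^{\,k-\ell_N(w)-N\cdot d}\,q^d\mathcal O^w\ \subset\ QK_T(X).$$

**Theorem A.** *For every $X$ and $N$ we have $\mathrm{Fil}_N^k\star\mathrm{Fil}_N^l\subset\mathrm{Fil}_N^{k+l}$. Equivalently,*
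$$K_{u,v}^{w,d}(X)\in I^{\,\ell_N(u)+\ell_N(v)-\ell_N(w)-N\cdot d}.$$

Now let $P\supseteq Q$, and let $\pi:X\to Y=G/P$ be the projection, with fibre $F=P/Q$. Each element of $W^Q$ is uniquely $ua$ with $u\in W^P$ and $a\in W_P\cap W^Q$. For $N=\pi^*T_Y$ we have $\ell_N(ua)=\ell(u)$. We regard $H_2(F)=\Lambda_P/\Lambda_Q$ as a subgroup of $H_2(X)$, and write $q_F$ and $\bar q$ for the Novikov variables of $F$ and $Y$.

By [Wo, Lemma 1], each $e\in H_2(Y)$ has a unique lift $\lambda_e\in\Lambda$ with $\langle\beta,\lambda_e\rangle\in\{0,-1\}$ for all $\beta\in\Phi_P^+$. Put $y_e=w_Pw'$, where $w_P$ is the longest element of $W_P$ and $w'$ is the longest element of the stabilizer of $\lambda_e$ in $W_P$. The inversions of $y_e$ are the $\beta\in\Phi_P^+$ with $\langle\beta,\lambda_e\rangle=-1$. So the lift $\lambda_e$ and the element $y_e\in W_P$ are characterized by
$$\langle\beta,\lambda_e\rangle=\varepsilon(\beta)-\varepsilon(y_e\beta)\qquad\text{for all }\beta\in\Phi_P.\tag{1}$$

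**Theorem B.** *Let $N=\pi^*T_Y$.*

1. *Let $u,v,w\in W^P$ and $a,b,c\in W_P\cap W^Q$. Let $d$ be effective, $e=\pi_*d$, and $\delta=\ell(u)+\ell(v)-\ell(w)-T_Y\cdot e$. The class of $K_{ua,vb}^{wc,d}(X)$ in $I^\delta/I^{\delta+1}$ is*
$$C_{u,v}^{w,e}(Y)\cdot\bar K_{y_ea,\;b}^{\,c,\;d-a^{-1}\lambda_e}(F).$$
2. *The assignment*
$$\bar q^{\,e}\sigma^w\otimes q^{d'}\mathcal O^a\longmapsto q^{\,d'+a^{-1}\lambda_e}\,\mathcal O^{wy_ea}$$
*defines an injective homomorphism of graded $S$-algebras*
$$\varphi:QH_T^*(Y)\otimes_{\mathbb Z}QK(F)\longrightarrow\operatorname{gr}_NQK_T(X),$$
*where $QK(F)$ has degree $0$. It becomes an isomorphism when the variables $q_F$ are inverted.*

For example, take $Fl_4\to\mathbb P^3$ with $W_P=\langle s_1,s_2\rangle$, $u=v=s_2s_3$ and $a=b=s_2$. For $e=1$ we have $\lambda_e=\alpha_3^\vee$ and $y_e=s_1s_2$. Non-equivariantly, Theorem B gives
$$\mathcal O^{s_2s_3s_2}\star\mathcal O^{s_2s_3s_2}\equiv q_2q_3\,(\mathcal O^{s_1s_2}+\mathcal O^{s_2s_1}-\mathcal O^{s_1s_2s_1})\pmod{\mathrm{Fil}_N^5}.$$
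The bracket is $\mathcal O^{s_1}\star\mathcal O^{s_2}$, computed in $QK(Fl_3)$.

To state the consequences in cohomology, let $Q=P_0\subset\dots\subset P_{r+1}=G$ be any chain of parabolic subgroups. For $s\in S^k$, give $s\,q^d\sigma^w$ the multidegree $\mu\in\mathbb Z^{r+1}$ with
$$\mu_j=\sum_{\beta\in\Phi^+_{P_j}\setminus\Phi_{P_{j-1}}}\big(\varepsilon(w\beta)+\langle\beta,d\rangle\big),$$
where $k$ is added to $\mu_{r+1}$. By [Li], this is the grading of [LL] for the chains used there.

**Corollary C.**

1. *If $C_{u,v}^{w,d}(X)\neq0$, then for every $N$, with $H=\Phi^+\setminus(\Phi_Q\cup U_N)$,*
$$\sum_{\beta\in H}\big(\varepsilon(w\beta)+\langle\beta,d\rangle\big)\le\sum_{\beta\in H}\big(\varepsilon(u\beta)+\varepsilon(v\beta)\big).$$
2. *For any chain, each partial sum $\mu_1+\dots+\mu_j$ defines an increasing multiplicative filtration of $QH_T^*(X)$. In particular so does $\mu$ with the lexicographic order. After inverting the Novikov variables of $P_r/Q$, the $\mathbb Z^{r+1}$-graded ring associated with $\mu$ is isomorphic to*
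$$QH_T^*(G/P_r)\otimes\bigotimes_{j=1}^rQH^*(P_j/P_{j-1})[q^{-1}].$$
3. *Let $G$ be simply laced and $\omega:\Phi^+\to\mathbb R$. The degree $\sum_{\beta>0}\omega(\beta)(\varepsilon(w\beta)+\langle\beta,d\rangle)$ of $q^d\sigma^w$ defines an increasing multiplicative filtration of $QH^*(G/B)$ if and only if $\omega$ is weakly decreasing on the root poset.*

**What is new.** To my knowledge, Theorems A and B are new. Their cohomological consequence C(2) already improves on [LL], [Li] and [HL]: it is equivariant for all $P$, allows any $Q$ and any chain, and has $QH_T^*(G/P)$ itself as a tensor factor in all types. Theorem B(1) contains the Peterson–Woodward formula and the Richmond–Ressayre formula. The underlying Propositions 4 and 7 hold for any number of marked points.

Part C(3) shows that the inequalities C(1) generate all inequalities of their form on $G/B$. I prove this only in simply laced types.

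**Sources of the methods.** The tangent space estimate in §3 adapts the argument of [Pu] and [BK]. That argument gives the non-equivariant case of C(1) with little change, and I claim no novelty for this case. The modification in Lemma 6 is a form of the shift operation of [AW] and [Be]. Rational singularities are used as in [Br] and [BM].

## 2. Preliminaries

### 2.1. Gromov–Witten invariants

Fix $n\ge3$ and an effective degree $d$. Let $M_X=\overline M_{0,n}(X,d)$ be the coarse moduli space of stable maps. By [FP] and [KP], it is an irreducible projective variety of dimension $\dim X+T_X\cdot d+n-3$. It has finite quotient singularities, hence rational singularities. The maps with smooth domain form a smooth dense open subset
$$M_X^\circ=M_{0,n}\times\mathrm{Mor}_d(\mathbb P^1,X),$$
where we normalize the marked points by $(p_1,p_2,p_3)=(0,1,\infty)$. The tangent space to the second factor at $f$ is $H^0(f^*T_X)$.

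The K-theoretic invariants are $\langle\gamma_1,\dots,\gamma_n\rangle_d=\chi(M_X,\prod\mathrm{ev}_i^*\gamma_i)\in R$. Schubert varieties have rational singularities, and for $u,w\in W^Q$
$$\chi(X,\mathcal O^u\cdot\mathcal O_w)=\begin{cases}1&u\le w,\\0&\text{otherwise;}\end{cases}\tag{2}$$
see [Br], [BCMP]. So we can define an $R[[q]]$-bilinear operation $\odot$ and an operator $\Psi\equiv\mathrm{id}\pmod q$ by
$$\chi\big((\gamma_1\odot\gamma_2)\cdot\gamma_3\big)=\sum_dq^d\langle\gamma_1,\gamma_2,\gamma_3\rangle_d,\qquad\Psi(\gamma)=\gamma\odot1 .$$
The quantum K-product of Givental and Lee is then given by (see [BCMP, §2])
$$\gamma_1\star\gamma_2=\Psi^{-1}(\gamma_1\odot\gamma_2).\tag{3}$$
In cohomology, $C_{u,v}^{w,d}(X)=\int_{M_X}\mathrm{ev}_1^*[X^u]\,\mathrm{ev}_2^*[X^v]\,\mathrm{ev}_3^*[X_w]$.

### 2.2. Incidence varieties

Let $\Omega_1,\dots,\Omega_n$ be Schubert varieties, each of the form $X^w$ or $X_w$, with open cells $\Omega_i^\circ$. Put
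$$\mathcal Z_X=\{(m,g)\in M_X\times G^n:\ \mathrm{ev}_i(m)\in g_i\Omega_i\text{ for all }i\},$$
and let $p_X:\mathcal Z_X\to G^n$ be the projection.

The map $M_X\times G^n\to M_X\times X^n$, $(m,g)\mapsto(m,(g_i^{-1}\mathrm{ev}_i(m))_i)$, is smooth and surjective with fibres $Q^n$. The variety $\mathcal Z_X$ is the preimage of $M_X\times\prod\Omega_i$. Hence it is irreducible, has rational singularities, and has codimension $\sum\operatorname{codim}\Omega_i$. The conditions $m\in M_X^\circ$ and $\mathrm{ev}_i(m)\in g_i\Omega_i^\circ$ define a smooth dense open subset $\mathcal Z_X^\circ$.

Let $T$ act on $G^n$ by conjugation, and let $\iota$ be the inclusion of the fixed point $(1,\dots,1)$. The map $M_X\times G^n\to X^n$ is flat and equivariant, and restricts to $(\mathrm{ev}_i)$ over this point. Flat pullback and base change therefore give
$$\iota^*p_{X*}[\mathcal O_{\mathcal Z_X}]=\langle\mathcal O_{\Omega_1},\dots,\mathcal O_{\Omega_n}\rangle_d,\qquad\iota^*p_{X*}[\mathcal Z_X]=\int_{M_X}\prod\mathrm{ev}_i^*[\Omega_i].\tag{4}$$

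### 2.3. Three general lemmas

**Lemma 1.** *Let $p:Z\to G^n$ be a projective $T$-equivariant morphism from an irreducible variety. Let $\xi$ be a class of generic rank $r$ in the Grothendieck group of equivariant coherent sheaves on $Z$. Put $k=\operatorname{codim}p(Z)$ and $\delta=\dim G^n-\dim Z\le k$. Then $\iota^*p_*\xi\in I^k$, and its class in $I^\delta/I^{\delta+1}$ is $r\cdot\iota^*p_*[Z]$.*

*Proof.* We may assume that $\xi$ is the class of a sheaf $\mathcal G$. Since $S$ is torsion free, an element of $R$ lies in $I^k$ exactly when its Chern character vanishes in degrees below $k$.

A coherent sheaf on a smooth variety with support of codimension at least $k$ has Chern character equal to its codimension $k$ cycle plus higher terms [Fu, §15.2 and Theorem 18.3]. The same holds equivariantly, by passing to finite-dimensional approximations of the Borel construction. Applying this to the sheaves $R^jp_*\mathcal G$ gives the first claim.

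If $k>\delta$, both classes in the second claim vanish. If $k=\delta$, then $p$ is generically finite onto its image. The sheaves $R^jp_*\mathcal G$ with $j>0$ then have support of codimension greater than $\delta$, and the codimension $\delta$ cycle of $p_*\mathcal G$ is $r\,p_*[Z]$. ∎

**Lemma 2.** *Let $\rho:Z\to V$ be a projective morphism of irreducible varieties. Suppose $Z$ has rational singularities and $Z^\circ\subset Z$ is dense and open. For all $z$ in a dense open subset of $V$, the fibre $Z_z$ has the following properties:*

- *it is empty, or has pure dimension and rational singularities;*
- *$Z_z\cap Z^\circ$ is dense in $Z_z$;*
- *$\chi(\mathcal O_{Z_z})$ is the generic rank of $\rho_*[\mathcal O_Z]$.*

*Proof.* General fibres have rational singularities by [Br, Lemma 3]. Purity and density follow from the theorem on fibre dimensions, applied to $Z$ and $Z\setminus Z^\circ$. The last property follows from generic flatness and base change. ∎

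We call such fibres *good*.

**Lemma 3.** *Let $Z,Z'$ be projective, each of pure dimension with rational singularities. Suppose there is a bijection with closed graph between the points of dense open subsets $Z^\circ$ and $Z'^\circ$. Then $\chi(\mathcal O_Z)=\chi(\mathcal O_{Z'})$.*

*Proof.* The reduced graph $\Gamma\subset Z^\circ\times Z'^\circ$ maps bijectively to both factors. So its components of maximal dimension correspond bijectively to the components of $Z$, and to those of $Z'$. In characteristic zero these correspondences are birational. The components of $Z$ are disjoint by normality, and likewise for $Z'$. Finally, $\chi(\mathcal O)$ is a birational invariant of projective varieties with rational singularities. ∎

## 3. Proof of Theorem A

For a Schubert variety $\Omega$ and $x\in g\Omega^\circ$, let $\operatorname{codim}_N\Omega$ be the dimension of the cokernel of $T_x(g\Omega^\circ)\to N_x$. By homogeneity it does not depend on $g$ or $x$. Translate the point $wQ$ back to the base point. The tangent space of $(X^w)^\circ$ is then spanned by the $\mathfrak g_{-\beta}$ with $w\beta>0$, and that of $(X_w)^\circ$ by those with $w\beta<0$. Hence
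$$\operatorname{codim}_NX^w=\ell_N(w),\qquad\operatorname{codim}_NX_w=\operatorname{rk}N-\ell_N(w).$$

**Proposition 4.** *We have $\langle\mathcal O_{\Omega_1},\dots,\mathcal O_{\Omega_n}\rangle_d\in I^k$, where*
$$k=\sum_i\operatorname{codim}_N\Omega_i-\operatorname{rk}N-N\cdot d-(n-3).$$

*Proof.* By (4) and Lemma 1 it suffices to show $\operatorname{codim}p_X(\mathcal Z_X)\ge k$. By generic smoothness, this codimension equals $\dim\operatorname{coker}(dp_X)$ at a general point $(m,g)\in\mathcal Z_X^\circ$.

Let $f:\mathbb P^1\to X$ be the map underlying $m$. Put $x_i=f(p_i)$ and $\nu=\bigoplus_iT_{x_i}X/T_{x_i}(g_i\Omega_i^\circ)$. The tangent space of $\mathcal Z_X^\circ$ is the kernel of a map $T_mM_X^\circ\oplus T_gG^n\to\nu$. The restriction of this map to $T_gG^n$ is surjective, so
$$\operatorname{coker}(dp_X)\cong\operatorname{coker}(T_mM_X^\circ\to\nu).$$

The space $\nu$ surjects onto $\nu_N=\bigoplus_i\operatorname{coker}\big(T_{x_i}(g_i\Omega_i^\circ)\to N_{x_i}\big)$, which has dimension $\sum\operatorname{codim}_N\Omega_i$. The subspace $H^0(f^*T_X)\subset T_mM_X^\circ$ has codimension $n-3$, and its map to $\nu_N$ factors through $H^0(f^*N)$. Since $f^*N$ is globally generated on $\mathbb P^1$, we have $h^0(f^*N)=\operatorname{rk}N+N\cdot d$. So the cokernel of $T_mM_X^\circ\to\nu_N$ has dimension at least $k$. ∎

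*Proof of Theorem A.* For $n=3$, Proposition 4 says
$$\langle\mathcal O^u,\mathcal O^v,\mathcal O_w\rangle_d\in I^{\,\ell_N(u)+\ell_N(v)-\ell_N(w)-N\cdot d}.\tag{5}$$
Take $v=1$ and $d=0$. By (2), $u\le w$ then implies $\ell_N(u)\le\ell_N(w)$.

Filter the ring $R[[q]]$ by $J^k=\prod_dI^{k-N\cdot d}q^d$, so that $\mathrm{Fil}_N^k=\bigoplus_wJ^{k-\ell_N(w)}\mathcal O^w$. For $\gamma=\sum\gamma_u\mathcal O^u$ we have $\chi(\gamma\cdot\mathcal O_w)=\sum_{u\le w}\gamma_u$. Monotonicity of $\ell_N$ and induction on the Bruhat order give
$$\gamma\in\mathrm{Fil}_N^k\iff\chi(\gamma\cdot\mathcal O_w)\in J^{k-\ell_N(w)}\text{ for all }w.$$
Thus (5) says that $\mathrm{Fil}_N^k\odot\mathrm{Fil}_N^l\subset\mathrm{Fil}_N^{k+l}$. In particular $\Psi$ preserves the filtration. Each $\mathrm{Fil}_N^k$ is $q$-adically closed, so $\Psi^{-1}=\sum_{j\ge0}(1-\Psi)^j$ preserves it too. Now apply (3). ∎

## 4. Factorization of Gromov–Witten invariants

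The adjoint semisimple group $L=P/\mathrm{Rad}(P)$ acts on $F$, whose base point we call $o$. Let $T_L,B_L,B_L^-$ be its induced torus and Borel subgroups. Fix an effective $e\in H_2(Y)$ and write $\lambda=\lambda_e$, $y=y_e$. We also view $\lambda$ as a cocharacter $t\mapsto t^\lambda$ of $T_L$.

A map $f:\mathbb P^1\to Y$ gives a principal $L$-bundle $\mathcal E_f=f^*(G/\mathrm{Rad}P)$. Lifts of $f$ to $X$ are the sections of $\mathcal E_f\times^LF$. Let $t$ be the coordinate on $\mathbb P^1$, and put $U_0=\mathbb P^1\setminus\{\infty\}$ and $U_\infty=\mathbb P^1\setminus\{0\}$. The next lemma is essentially contained in [Wo].

**Lemma 5.** *For $f$ outside a countable union of proper closed subsets of $\mathrm{Mor}_e(\mathbb P^1,Y)$, the bundle $\mathcal E_f$ has trivializations over $U_0$ and $U_\infty$ with transition function $t^\lambda$. A lift $s$ of $f$ is then a pair of maps $s_0:U_0\to F$ and $s_\infty:U_\infty\to F$ with $s_\infty=t^\lambda s_0$.*

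*Proof.* Remove the closures of the sets of critical values of the countably many maps $\mathrm{Mor}_{\lambda'}(\mathbb P^1,G/B)\to\mathrm{Mor}_e(\mathbb P^1,Y)$, where $\lambda'$ lifts $e$. Let $f$ be a remaining point and $\tilde f$ any lift of it to $G/B$. Then $H^0(\tilde f^*T_{G/B})\to H^0(f^*T_Y)$ is surjective and $H^1(\tilde f^*T_{G/B})=0$. So the relative tangent bundle of $G/B\to Y$ satisfies $H^1(\tilde f^*T_{\rm rel})=0$.

By Grothendieck's theorem [Gr], $\mathcal E_f$ has transition function $t^\kappa$ for some cocharacter $\kappa$ of $T_L$. Conjugating by $W_P$, we may assume $\langle\beta,\kappa\rangle\le0$ on $\Phi_P^+$. The base point of $L/B_L$ in both charts defines a lift $\tilde f$, of some degree $\lambda'$.

For this lift, $\tilde f^*T_{\rm rel}$ is a direct sum of line bundles indexed by $\beta\in\Phi_P^+$, of degrees $\langle\beta,\kappa\rangle=\langle\beta,\lambda'\rangle$. The vanishing of $H^1$ forces these degrees to lie in $\{0,-1\}$. Hence $\lambda'=\lambda$, and $\kappa$ is its image in the cocharacter lattice of $T_L$. ∎

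Fix such an $f$ and such trivializations. Choose a representative $\dot y\in L$ of $y$. For $\zeta\in B_L$ put
$$\theta_\zeta(t)=\dot y\,t^\lambda\zeta^{-1}t^{-\lambda}.$$
This is a morphism $U_\infty\to L$, because $\langle\beta,\lambda\rangle\le0$ on $\Phi_P^+$.

**Lemma 6.** *For a lift $s$ of $f$, let $h:\mathbb P^1\to F$ be the extension of $\theta_\zeta s_\infty$. Then $s\mapsto h$ is a bijection from lifts of $f$ to morphisms $\mathbb P^1\to F$. For $a\in W_P$,*
$$s_0(0)\in\zeta\,(F^a)^\circ\iff h(0)\in(F^{ya})^\circ,$$
*and in that case $\deg s=\deg h+a^{-1}\lambda$ in $H_2(X)$.*

*Proof.* Since $F$ is projective, both sets are identified with $F(\mathbb C(t))$. This gives the bijection. Near $0$ we have $h=\tau\zeta^{-1}s_0$, where $\tau=\dot y\,t^\lambda$.

*Cells.* Let $\mathcal I=\{j\in L(\mathbb C[[t]]):j(0)\in B_L^-\}$. This Iwahori subgroup is generated by $T_L(\mathbb C[[t]])$ and the root subgroups $x_\beta(t^{1-\varepsilon(\beta)}\mathbb C[[t]])$ for $\beta\in\Phi_P$. Conjugation by $\tau$ sends $x_\beta(t^k\mathbb C[[t]])$ to $x_{y\beta}(t^{k+\langle\beta,\lambda\rangle}\mathbb C[[t]])$. By (1), $\tau$ therefore normalizes $\mathcal I$.

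The orbit map $L\to F$ through $ao$ is smooth. So the $\mathcal I$-orbit of the constant point $ao$ in $F(\mathbb C[[t]])=F(\mathbb C((t)))$ consists of all points whose value at $0$ lies in $(F^a)^\circ$. Since $\tau\cdot ao=yao$, we get $\tau\mathcal I\,ao=\mathcal I\,yao$. This proves the equivalence.

*Degrees.* The class $\deg s-\deg h-a^{-1}\lambda$ lies in $\Lambda_P/\Lambda_Q$. It therefore suffices to pair it with the elements $\psi\in\mathbb Z\Phi_P$ orthogonal to $\Lambda_Q$. Such a $\psi$ is a character of $Q$ that is trivial on $\mathrm{Rad}P$. Hence the line bundle $\mathcal L=G\times^Q\mathbb C_{-\psi}$ is induced from the $L$-equivariant bundle $\mathcal L|_F$. It has degree $\langle\psi,d\rangle$ on a curve of class $d$.

The map $\theta_\zeta$ identifies $s^*\mathcal L$ with $h^*\mathcal L$ over $U_\infty$. Thus $\langle\psi,\deg h-\deg s\rangle$ is the order at $0$ of the rational isomorphism $s_0^*\mathcal L\dashrightarrow h^*\mathcal L$ induced by $\tau\zeta^{-1}$. Write $\zeta^{-1}s_0=j\cdot ao$ with $j\in\mathcal I$, and factor
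$$\tau\zeta^{-1}=(\tau j\tau^{-1})\cdot\tau\cdot(\zeta j)^{-1}.$$
The outer factors lie in $L(\mathbb C[[t]])$ and contribute order $0$. The middle factor acts at the constant point $ao$, where $T_L$ has weight $-a\psi$ on $\mathcal L$. It contributes $-\langle a\psi,\lambda\rangle=-\langle\psi,a^{-1}\lambda\rangle$, as required. ∎

Take $\zeta=1$ and $s_0=s_\infty=ao$. Then $h$ is constant, so **$a^{-1}\lambda$ is effective on $X$** for every $a\in W_P$.

Let $u\in W^P$ and $a\in W_P$. For $\Omega=X^{ua}$ we have $\pi\Omega=Y^u$, and we put $\Omega^F=F^a$. For $\Omega=X_{ua}$ we have $\pi\Omega=Y_u$, and we put $\Omega^F=F_a$. Since $u\Phi_P^+\subset\Phi^+$, the images of $u^{-1}Bu\cap P$ and $u^{-1}B^-u\cap P$ in $L$ are $B_L$ and $B_L^-$. Hence
$$\pi^{-1}(uP)\cap\Omega^\circ=\dot u\,(\Omega^F)^\circ.\tag{6}$$

Let $d$ be effective with $\pi_*d=e$. Let $\mathcal Z_Y$ be the incidence variety of $\pi\Omega_1,\dots,\pi\Omega_n$ in degree $e$. Composition with $\pi$ and stabilization give a projective equivariant morphism $\rho:\mathcal Z_X\to\mathcal Z_Y$ with $p_X=p_Y\rho$.

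For Schubert varieties $\Sigma_i\subset F$ and $d'\in H_2(F)$, form $\mathcal Z_F\subset\overline M_{0,n}(F,d')\times L^n$ as in §2.2. Define the *fixed-domain invariant* $\langle\!\langle\Sigma_1,\dots,\Sigma_n\rangle\!\rangle_{d'}$ to be $\chi(\mathcal O)$ of a good fibre of $\mathcal Z_F\to\overline M_{0,n}\times L^n$. It is $0$ if $d'$ is not effective. For $n=3$ it is the ordinary non-equivariant K-theoretic invariant of $F$, by (4).

**Proposition 7.** *Suppose $\Omega_1=X^{ua}$, and put $d'=d-a^{-1}\lambda$.*

1. *The generic rank of $\rho_*[\mathcal O_{\mathcal Z_X}]$ is $r=\langle\!\langle F^{ya},\Omega_2^F,\dots,\Omega_n^F\rangle\!\rangle_{d'}$.*
2. *Put $\delta=\sum\operatorname{codim}\pi\Omega_i-\dim M_Y$. Then $\langle\mathcal O_{\Omega_1},\dots,\mathcal O_{\Omega_n}\rangle_d$ lies in $I^\delta$, and its class modulo $I^{\delta+1}$ is $r\int_{M_Y}\prod\mathrm{ev}_i^*[\pi\Omega_i]$.*

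*Proof.* Part 2 follows from part 1, equation (4), and Lemma 1 applied to $p_Y$ and $\rho_*[\mathcal O_{\mathcal Z_X}]$. For part 1 we compare one good fibre on each side.

*Choice of the curve in $Y$.* Let $\mathcal U\subset\mathcal Z_Y^\circ$ be a dense open set over which the fibres of $\rho$ are good. Let $\mathcal U'\subset M_{0,n}\times L^n$ be such a set for the incidence variety $\mathcal Z_F$ of $(F^{ya},\Omega_2^F,\dots,\Omega_n^F)$ in degree $d'$. We may take $\mathcal U'$ invariant under simultaneous left translation by $L$. If $d'$ is not effective, then $\mathcal Z_F$ is empty and we take $\mathcal U'=M_{0,n}\times L^n$.

Since $\mathbb C$ is uncountable, we can choose $m=(\mathbf p,f)\in M_Y^\circ$ in the image of $\mathcal U$ such that $\mathbf p=(p_i)$ is in the image of $\mathcal U'$ and $f$ satisfies Lemma 5.

*Choice of the translates.* Use the trivialization over $U_0$ at $p_1=0$, and the one over $U_\infty$ at the other marked points. At $p_i$ the trivialization is given by an element $\eta_i\in G$ with $\eta_iP=f(p_i)$. For $(m,g)\in\mathcal Z_Y^\circ$, equation (6) gives $k_i\in L$ with
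$$\pi^{-1}(f(p_i))\cap g_i\Omega_i^\circ=\eta_ik_i(\Omega_i^F)^\circ .$$
So $\rho^{-1}(m,g)\cap\mathcal Z_X^\circ$ is the set $Z^\circ(k)$ of lifts $s$ of $f$ of degree $d$ such that
$$s_0(0)\in k_1(F^a)^\circ,\qquad s_\infty(p_i)\in k_i(\Omega_i^F)^\circ\quad(i\ge2).$$

Start with one point $(m,g)\in\mathcal U$ and replace $g_i$ by $\eta_iz_i\eta_i^{-1}g_i$, with $z_i\in P$. This multiplies $k_i$ on the left by the image of $z_i$ in $L$. The new point lies in $\mathcal U$ for $(z_i)$ in a dense open subset of $P^n$. Hence there is a dense open $\mathcal K\subset L^n$ such that, for $k\in\mathcal K$, the set $Z^\circ(k)$ is a dense open subset of a good fibre of $\rho$.

Choose $k_1$ in the first projection of $\mathcal K$ and in the open set $B_LB_L^-$, say $k_1\in\zeta B_L^-$ with $\zeta\in B_L$. Then $k_1(F^a)^\circ=\zeta(F^a)^\circ$. Next choose $(k_2,\dots,k_n)$ so that $k\in\mathcal K$ and
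$$\big(\mathbf p;\,1,\theta_\zeta(p_2)k_2,\dots,\theta_\zeta(p_n)k_n\big)\in\mathcal U'.$$
Both conditions are open and nonempty in $L^{n-1}$, the second by the invariance of $\mathcal U'$. Let $Z$ and $Z'$ be the resulting good fibres of $\mathcal Z_X$ and $\mathcal Z_F$.

*Comparison.* The dense open subset $Z'\cap\mathcal Z_F^\circ$ consists of the maps $h:\mathbb P^1\to F$ of degree $d'$ with
$$h(0)\in(F^{ya})^\circ,\qquad h(p_i)\in\theta_\zeta(p_i)k_i(\Omega_i^F)^\circ\quad(i\ge2).$$
By Lemma 6, $s\mapsto h$ is a bijection from $Z^\circ(k)$ onto this set. Its graph is closed, being defined by the equations $h(t)=\theta_\zeta(t)s_\infty(t)$ for $t\in U_\infty$. Either both fibres are empty or Lemma 3 applies. In both cases $\chi(\mathcal O_Z)=\chi(\mathcal O_{Z'})$. ∎

## 5. Proof of Theorem B

Let $\mathbb K$ be the polynomial ring over $QK(F)$ in the Novikov variables of $X$ other than $q_F$. Its operations $\star$, $\odot$ and $\Psi_F$ are those of $F$, extended linearly. Since $Y$ is Fano, only finitely many pairs $(w,e)$ with $e$ effective satisfy $\ell(w)+T_Y\cdot e\le k$. So there is an additive identification
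$$\operatorname{gr}_NQK_T(X)=H_T^*(Y)\otimes_{\mathbb Z}\mathbb K,$$
under which the leading term of $q^d\mathcal O^{wc}$ is $\sigma^w\otimes q^d\mathcal O^c$.

**Step 1: the product.** Let $\gamma\in\mathrm{Fil}_N^k$ have class $\sum_w\sigma^w\otimes\gamma_w$ in degree $k$, with $\gamma_w\in S\otimes\mathbb K$. The relation $w_1c_1\le wc$ implies $w_1\le w$, and $wc_1\le wc$ is equivalent to $c_1\le c$. By (2), the class of $\chi(\gamma\cdot\mathcal O_{wc})$ in $J^{k-\ell(w)}/J^{k-\ell(w)+1}$ is therefore $\chi(F,\gamma_w\cdot\mathcal O_c)$. These pairings determine $\gamma_w$.

Apply this to $\gamma=\mathcal O^{ua}\odot\mathcal O^{vb}$ with $k=\ell(u)+\ell(v)$. Proposition 7 for $(X^{ua},X^{vb},X_{wc})$, together with the effectivity of $a^{-1}\lambda_e$, shows that the class of $\gamma$ is
$$\sum_{w,e}C_{u,v}^{w,e}(Y)\,\sigma^w\otimes q^{a^{-1}\lambda_e}\,\mathcal O^{y_ea}\odot\mathcal O^b .$$
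For $v=b=1$ only the term $w=u$, $e=0$ survives. Hence $\operatorname{gr}\Psi=1\otimes\Psi_F$. By (3), the product in the graded ring is
$$(\sigma^u\otimes\mathcal O^a)(\sigma^v\otimes\mathcal O^b)=\sum_{w,e}C_{u,v}^{w,e}(Y)\,\sigma^w\otimes q^{a^{-1}\lambda_e}\,\mathcal O^{y_ea}\star\mathcal O^b.\tag{7}$$
Comparing coefficients proves part 1.

**Step 2: Seidel elements.** For effective $e$ put $\Theta_e=q^{\lambda_e}\mathcal O^{y_e}\in\mathbb K$. We claim that
$$\Theta_e\star\mathcal O^a=q^{a^{-1}\lambda_e}\,\mathcal O^{y_ea}.\tag{8}$$
This is the Seidel product formula, known from [CMP] in cohomology and from [IKN] in K-theory. It also follows directly from Proposition 7(1).

Indeed, exchanging the first two marked points identifies the morphisms $\rho$ for the triples $(X^a,X^1,X_c)$ and $(X^1,X^a,X_c)$. Their generic ranks agree, so on $F$
$$\langle\mathcal O^{y_ea},1,\mathcal O_c\rangle_{d-a^{-1}\lambda_e}=\langle\mathcal O^{y_e},\mathcal O^a,\mathcal O_c\rangle_{d-\lambda_e}$$
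for all effective $d$ over $e$. For non-effective $d$ both sides vanish. Thus $q^{a^{-1}\lambda_e}\Psi_F(\mathcal O^{y_ea})=\Theta_e\odot\mathcal O^a$, which is (8).

For $\beta\in\Phi_P$, equation (1) gives
$$\langle\beta,\lambda_{e'}+y_{e'}^{-1}\lambda_e\rangle=\varepsilon(\beta)-\varepsilon(y_{e'}\beta)+\varepsilon(y_{e'}\beta)-\varepsilon(y_ey_{e'}\beta)=\varepsilon(\beta)-\varepsilon(y_ey_{e'}\beta).$$
So $\lambda_{e+e'}=\lambda_{e'}+y_{e'}^{-1}\lambda_e$ and $y_{e+e'}=y_ey_{e'}$. By (8),
$$\Theta_e\star\Theta_{e'}=\Theta_{e+e'}.\tag{9}$$

**Step 3: the isomorphism.** By (8), the map in the theorem is $\varphi(\bar q^{\,e}\sigma^w\otimes\alpha)=\sigma^w\otimes\Theta_e\star\alpha$. Equation (7) becomes
$$(\sigma^u\otimes\alpha)(\sigma^v\otimes\alpha')=\sum_{w,e}C_{u,v}^{w,e}(Y)\,\sigma^w\otimes\Theta_e\star\alpha\star\alpha'.$$
Together with (9), this shows that $\varphi$ is multiplicative. It preserves degrees because $N\cdot\lambda_e=T_Y\cdot e$.

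Let $\tilde e$ be the lift of $e$ that involves only simple coroots outside $\Lambda_P$. By (8), multiplication by $q^{-\tilde e}\Theta_e$ permutes the Schubert basis up to Laurent monomials in $q_F$. So $q^{-\tilde e}\Theta_e$ is a unit of $QK(F)[q_F^{-1}]$. Since $\mathbb K=\bigoplus_eq^{\tilde e}QK(F)$, the map $\varphi$ is injective, and it is bijective after inverting $q_F$. ∎

## 6. Proof of Corollary C

Theorem B(1) with $P=Q$ recovers a standard fact: $C_{u,v}^{w,d}(X)$ is the class of $K_{u,v}^{w,d}(X)$ in $I^m/I^{m+1}$, where $m=\ell(u)+\ell(v)-\ell(w)-T_X\cdot d$ and $u,v,w\in W^Q$.

**Part 1.** If $C_{u,v}^{w,d}(X)\ne0$, then $K_{u,v}^{w,d}(X)\notin I^{m+1}$. Theorem A gives
$$\ell_N(u)+\ell_N(v)-\ell_N(w)-N\cdot d\le m,$$
which rearranges to the stated inequality.

**Part 2.** For $j\le r$, apply part 1 to the pullback of $T_{G/P_j}$. This gives the filtration by $\mu_1+\dots+\mu_j$. The full sum $\mu_1+\dots+\mu_{r+1}$ is the usual grading. It follows that $\mu$ defines a lexicographic filtration. Its graded ring is obtained by keeping, in each product, only the terms for which $\mu$ is additive.

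Put $P=P_r$, and first keep the terms for which $\mu_{r+1}$ is additive. By (1), for $w\in W^P$, $a\in W_P$ and $\beta\in\Phi_P$,
$$\varepsilon(wy_ea\beta)+\langle\beta,a^{-1}\lambda_e\rangle=\varepsilon(a\beta).\tag{10}$$
Let $m$ be the degree of $C_{ua,vb}^{wc,d}(X)$, and let $\delta$ be as in Theorem B. The terms kept are those with $m=\delta$. Summing (10) over $\Phi_P^+\setminus\Phi_Q$ gives
$$\operatorname{codim}F^{y_ea}+\ell(b)-\ell(c)-T_F\cdot(d-a^{-1}\lambda_e)=m-\delta .$$
So the constant $\bar C_{y_ea,b}^{\,c,\,d-a^{-1}\lambda_e}(F)$ equals the corresponding $\bar K$ if $m=\delta$, and is zero otherwise.

By Theorem B(1), the truncated product is therefore given by (7) with $QH^*(F)$ in place of $QK(F)$. Formula (8) is homogeneous by (10), so it also holds in cohomology. Step 3 of §5 now identifies the truncated ring, with $q_F$ inverted, with
$$QH_T^*(G/P)\otimes QH^*(F)[q_F^{-1}].$$

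By (10), this isomorphism respects $\mu$. Here $QH_T^*(G/P)$ lies on the last coordinate axis, and $QH^*(F)$ carries the multidegree of the chain $P_0\subset\dots\subset P_r$. We finish by induction on $r$, applied to $F$ with the equivariant parameters set to zero. The localizations agree because $\varphi(\bar q^{\,e})$ is $q^{\tilde e}$ times a unit.

**Part 3.** A weakly decreasing $\omega$ is a constant plus a nonnegative combination of indicator functions of lower sets. A constant gives a multiple of the usual grading. So part 1 proves sufficiency.

Conversely, suppose $\omega$ defines a filtration. Let $\beta<\beta+\alpha$ be a cover in the root poset, with $\alpha$ simple. The roots in the span of $\alpha$ and $\beta$ form a system of type $A_2$. Choose $x_0\in\Lambda\otimes\mathbb R$ on which exactly these roots vanish. Choose a regular $x$ close to $x_0$ with
$$\langle\beta,x\rangle<0<\langle\alpha+\beta,x\rangle .$$
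Let $u\in W$ make $ux$ dominant. The inversions of $u$ are the positive roots that are negative on $x$. The inversions of $us_\alpha$ are those that are negative on $s_\alpha x$. Both points are close to $x_0$, so
$$\mathrm{Inv}(us_\alpha)=(\mathrm{Inv}(u)\setminus\{\beta\})\sqcup\{\alpha,\alpha+\beta\},\qquad\beta\in\mathrm{Inv}(u).$$
By the Chevalley formula, $\sigma^{us_\alpha}$ occurs in $\sigma^u\star\sigma^{s_\alpha}$. Hence $\omega(\alpha)+\omega(\alpha+\beta)-\omega(\beta)\le\omega(\alpha)$, that is, $\omega(\alpha+\beta)\le\omega(\beta)$. ∎

**Remark.** Question 5.4 of [LL] asks for the difference between $QH^*(G/P)$ and $Gr_{(r+1)}$. Corollary C(2) answers it after localization. The part of the localized graded ring along the last axis is
$$QH^*(G/P)\otimes D_1\otimes\dots\otimes D_r,$$
where $D_j$ is the degree zero part of $QH^*(P_j/P_{j-1})[q^{-1}]$. When $P_j/P_{j-1}$ has Picard rank one, the rank of $D_j$ is the number of Schubert classes whose codimension is divisible by the Fano index. This number is $1$ exactly when the index exceeds the dimension, that is, for projective spaces. This explains the criterion found in [Li].
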